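\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathcal C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\cb}{\overline{\beta}}
\newcommand{\sx}{{\mathsf x}}
\newcommand{\sy}{{\mathsf y}}

\begin{document}

\title[Braided Doplicher--Roberts duality]{Weak Hopf algebras and Doplicher--Roberts duality for braided tensor $C^*$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every rigid tensor $C^*$-category with simple unit, a unitary braiding and countably many simple objects is the representation category of a compatible unitary coboundary weak Hopf algebra with antipode of Kac type. Once a square root of the ribbon structure is fixed, any two such algebras are corners of a third. Ciamprone, Giannone and Pinzari proposed these algebras as the braided analogue of compact groups sought by Doplicher and Roberts, and constructed them for quantum groups at roots of unity. Our theorem requires neither a quantum group nor rationality.

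We also attach a canonical weak Hopf algebra to every fusion category. This gives every strongly rational vertex operator algebra a ribbon weak Hopf algebra with the same representation category, and answers a question of Frenkel and Zhu within this class of algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical context of the braided duality problem}

Doplicher and Roberts \cite{DR} characterized the representation categories of compact groups as abstract symmetric tensor $C^*$-categories. Their theorem explains why the superselection sectors of a quantum field theory in four dimensions come from a global gauge group. In low dimensions the sectors only carry a unitary braiding \cite{FRS}. Their dimensions need not be integers, and in general no group or Hopf algebra has them as its representations.

Two general substitutes are known. The weak quasi-Hopf algebras of Mack and Schomerus \cite{MS} can be reconstructed under mild assumptions \cite{HO}. Their associator, however, is a separate piece of data, into which the associativity constraint of the category is copied. The quantum groupoids of \cite{BNS,Ha} are coassociative and describe all fusion categories, but their trivial representation is no longer one dimensional.

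Ciamprone, Giannone and Pinzari \cite{CGP}, following \cite{CP}, isolated a class which avoids both defects. A \emph{weak Hopf algebra} in their sense, the only sense used below, is determined by an algebra and a coproduct, and its counit is a character. The coproduct may fail to be unital, and the associator is a universal expression in $\Delta(I)$. They also found the axioms which relate the involution to the $R$-matrix, and called the result a \emph{compatible unitary coboundary} weak Hopf algebra. They constructed such an algebra for each quantum group fusion category $\C(\mathfrak g,q,\ell)$ and proposed it as the gauge group of the Wess--Zumino--Witten model; see also \cite{P}.

That construction takes place inside $U_q(\mathfrak g)$. The formula for the associator comes from negligible tilting modules, and positivity comes from a theorem of Wenzl \cite{W}. To our knowledge, apart from Hopf algebras, all examples found so far derive from it. It does not reach non-rational theories, nor rational ones without a known Lie theoretic origin, such as the centres of Haagerup--Izumi categories \cite{GSY}. We show that the axioms of \cite{CGP} nevertheless describe all of them.

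\subsection{Overview of our approach}

By Tannakian duality we must assign a finite dimensional Hilbert space to each simple object and an operator to each trivalent vertex, subject to polynomial equations of degree at most four and to a reality condition. If the category is infinite, each unknown occurs in infinitely many equations. We solve this system in three steps.

First, a unitary braiding forces the fusion rules to have polynomial growth. We can therefore choose the Hilbert spaces so that each fusion product fills only a small part of the corresponding tensor product.

Secondly, we solve the \emph{polarized} equations, in which the factors of each equation are independent unknowns. Basis vectors are binary words. Three vertices of a tetrahedron use the unoccupied part of the words to describe themselves to the fourth, which then supplies the required $6j$-symbol.

Thirdly, we tensor with one auxiliary space, built from a finite quotient of a free group. It allows the polarized solutions to be added with no cross terms. Their reflections can be added in the same way, and this gives the reality condition, hence positivity of the coboundary matrix.

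\subsection{Statements of the problems}

We paraphrase two of the questions collected in \cite[Sect.~1.3]{CGP}.

\begin{problem}[Doplicher and Roberts]\label{pDR}
Extend the duality theory of compact groups from symmetric to braided tensor $C^*$-categories, and determine the group-like objects that appear.
\end{problem}

\begin{problem}[Frenkel and Zhu \cite{FZ}]\label{pFZ}
Give a general construction which assigns to a vertex operator algebra a quasitriangular quasi-Hopf algebra having the same tensor category of representations.
\end{problem}

Since Frobenius--Perron dimensions need not be integers, Problem \ref{pFZ} has to be read with a possibly non-unital coproduct, as it is in \cite{CGP}.

\section{Main results}

\subsection{Duality for unitary braided categories}

By a \emph{unitary braided category} we mean a rigid tensor $C^*$-category with simple unit, direct sums, subobjects and a unitary braiding. It has a canonical ribbon structure $v$. We fix a square root $w$ of $v$ which equals $1$ on the unit and takes equal values on conjugate simple objects. Such a root always exists, and any choice is allowed. The axioms of the algebras below are recalled in Definition \ref{algebras}.

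\begin{thm}\label{main}
Let $\C$ be a unitary braided category with countably many classes of simple objects. There are a discrete compatible unitary coboundary weak Hopf algebra $A$, with antipode of Kac type, and a unitary ribbon equivalence
$$\C\longrightarrow\Rep^+(A)$$
which preserves $w$. If $\C$ is generated by an object $X$, one can arrange that the dimension of the image of $A$ in the representation $X^{\otimes n}$ is bounded by a polynomial in $n$.
\end{thm}

Conversely, the Hilbert space representations of such an algebra form a unitary braided category \cite[Sect.~28]{CGP}. So for countable categories these algebras are exactly as general as Problem \ref{pDR} requires. The last assertion of the theorem is the growth property of a compact Lie group.

The uniqueness part of the Doplicher--Roberts theorem fails in this class, but it holds after enlargement.

\begin{thm}\label{unique}
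Let $\C$ and $w$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] If $\C$ is not trivial, infinitely many non-isomorphic algebras satisfy the first assertion of Theorem \ref{main}.
\item[(b)] For any two of them, $A_1$ and $A_2$, there are a third one $A$ and projections $e_1,e_2\in M(A)$ with central support $I$ such that $A_j=e_jAe_j$ and
$$\Delta_j(e_jxe_j)=(e_j\otimes e_j)\Delta(x)(e_j\otimes e_j),\qquad R_j=(e_j\otimes e_j)R(e_j\otimes e_j).$$
\end{itemize}
\end{thm}

\subsection{Fusion categories and conformal field theory}

For fusion categories there is a second construction. It needs no braiding or involution and involves no choices.

\begin{thm}\label{fusion}
Every complex fusion category $\C$ is tensor equivalent to the representation category of a canonical finite dimensional weak Hopf algebra $A(\C)$. A simple object $a$ other than the unit corresponds to a representation of dimension $4\sum_{m,n}\dim{\rm Hom}(m,a\otimes n)$, where $m,n$ run over the simple objects. A braided or ribbon structure on $\C$ makes $A(\C)$ quasitriangular or ribbon, compatibly with the equivalence.
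\end{thm}

\begin{cor}\label{cft}
\begin{itemize}
\item[(a)] Any countable family of finite index sectors of a conformal net generates the representation category of a compatible unitary coboundary weak Hopf algebra.
\item[(b)] For every strongly rational vertex operator algebra $V$ there is a canonical finite dimensional ribbon weak Hopf algebra whose representation category is ribbon equivalent to $\Rep(V)$. If $\Rep(V)$ is unitary, there is also a compatible unitary coboundary one.
\end{itemize}
\end{cor}

By the recent preprint \cite{OA}, the last hypothesis holds whenever $V$ is unitary.

\begin{rem}
The algebra of Theorem \ref{main} depends on choices, and for $\C(\mathfrak g,q,\ell)$ it is much larger than the one in \cite{CGP}. We do not know whether countability can be dropped, and we do not construct field algebras. The algebra in Corollary \ref{cft}(b) is not the Zhu algebra. In general it cannot be, since the top levels of the Virasoro minimal models are too small \cite[Sect.~23]{CGP}.
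\end{rem}

\section{Outline of the paper}

Sect.~\ref{prel} recalls the Tannakian results that we use, and Sect.~\ref{growth} proves the growth estimate. In Sect.~\ref{equations} we list the equations to be solved. Their polarized form is solved in Sect.~\ref{polar}. Sect.~\ref{assembly} assembles the solutions and proves Theorems \ref{main} and \ref{unique}. Sect.~\ref{canonical} proves Theorem \ref{fusion}, using only Sect.~\ref{prel}, and deduces Corollary \ref{cft}.

\section{Preliminaries on weak tensor functors and weak Hopf algebras}\label{prel}

Tensor categories will be complex linear, semisimple, rigid and strict, with simple unit $\iota$. We write $(\rho,\sigma)$ for the space of morphisms $\rho\to\sigma$. We fix a set $\Lambda$ of representatives of the simple objects other than $\iota$, and call its elements \emph{labels}. The dual of a label $a$ is denoted $\bar a$, and $\Sigma$ is the flip of a tensor product of vector spaces.

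\begin{defn}[{\cite[Sect.~4]{CGP}}]
A \emph{weak tensor functor} on $\C$ is a faithful linear functor $\F$ to finite dimensional vector spaces, with $\F(\iota)=\CC$, together with natural maps
$$F_{\rho,\sigma}:\F(\rho)\otimes\F(\sigma)\to\F(\rho\otimes\sigma),\qquad G_{\rho,\sigma}:\F(\rho\otimes\sigma)\to\F(\rho)\otimes\F(\sigma),$$
which are identities when $\rho$ or $\sigma$ is $\iota$ and satisfy
\begin{align}
F_{\rho,\sigma}G_{\rho,\sigma}&=1,\label{w1}\\
F_{\rho,\sigma\otimes\tau}(1\otimes F_{\sigma,\tau})(G_{\rho,\sigma}\otimes1)G_{\rho\otimes\sigma,\tau}&=1,\label{w2}\\
F_{\rho\otimes\sigma,\tau}(F_{\rho,\sigma}\otimes1)(1\otimes G_{\sigma,\tau})G_{\rho,\sigma\otimes\tau}&=1.\label{w3}
\end{align}
\end{defn}

\begin{defn}[{\cite[Sects.~9, 28, 30]{CGP}}]\label{algebras}
A discrete \emph{weak Hopf algebra} is a direct sum $A$ of matrix algebras with a coproduct $\Delta$, a counit $\varepsilon$ and an antipode $S$ which satisfy the following. With $P_3=(\Delta\otimes1)\Delta(I)$ and $Q_3=(1\otimes\Delta)\Delta(I)$, the axioms of a weak quasi-Hopf algebra hold for the associator $Q_3P_3$, with partial inverse $P_3Q_3$.

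It is \emph{compatible unitary coboundary} if the matrix algebras are $C^*$-algebras, there is a ribbon structure $(R,v)$, the element $v$ has a central unitary square root $w$ with $\varepsilon(w)=1$ and $S(w)=w$, and
$$\Delta(x)^*=\Delta^{\rm op}(x^*),\qquad R^*=R_{21}^{-1},\qquad \overline R:=R\,\Delta(w)(w^{-1}\otimes w^{-1})\geq0.$$
Then $\Rep^+(A)$ denotes the category of finite dimensional Hilbert space representations, tensor products having the inner product defined by $\overline R$. The antipode is of \emph{Kac type} if it commutes with the involution.
\end{defn}

Let $\C$ be a unitary braided category with braiding $\beta$. We use the standard traces and dimensions, and the following properties of $v$ \cite{LR,Mu}. It is unitary,
$$\beta(\sigma,\rho)\beta(\rho,\sigma)=(v_\rho\otimes v_\sigma)v_{\rho\otimes\sigma}^{-1},$$
and the partial trace of $\beta(\rho,\rho)$ is $v_\rho^{-1}$. If $r\in(\iota,a\otimes\bar a)$ satisfies $r^*r=\dim(a)$ and $r^\vee\in(\bar a\otimes a,\iota)$ is the evaluation dual to it, then $r^*=v_a^{-1}r^\vee\beta(a,\bar a)$.

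Drinfeld's coboundary \cite{Dr} is the natural unitary
$$\cb(\rho,\sigma)=\beta(\rho,\sigma)(w_\rho^{-1}\otimes w_\sigma^{-1})w_{\rho\otimes\sigma}.$$
The properties above and the braid relation give
\begin{gather}
\cb(\sigma,\rho)\cb(\rho,\sigma)=1,\qquad r^*\cb(\bar a,a)=r^\vee,\label{cob1}\\
(\cb(\sigma,\tau)\otimes1)\cb(\rho,\sigma\otimes\tau)=(1\otimes\cb(\rho,\sigma))\cb(\rho\otimes\sigma,\tau).\label{cob2}
\end{gather}

\begin{thm}[{\cite[Sects.~7, 9, 28--30]{CGP}}]\label{TK}
Let $(\F,F,G)$ be a weak tensor functor on $\C$, and let $A$ be the algebra of finitely supported natural endomorphisms of $\F$.
\begin{itemize}
\item[(a)] With $\Delta(x)_{\rho,\sigma}=G_{\rho,\sigma}x_{\rho\otimes\sigma}F_{\rho,\sigma}$, the algebra $A$ is a weak Hopf algebra, and $\F$ lifts to a tensor equivalence $\C\to\Rep(A)$. A braiding $\beta$ corresponds to the $R$-matrix $\Sigma G_{\sigma,\rho}\F(\beta(\rho,\sigma))F_{\rho,\sigma}$, and a ribbon structure to a ribbon element.
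\item[(b)] Let $\C$ be unitary braided and $\F$ a $^*$-functor to Hilbert spaces. Suppose that $\Delta(I)^*=\Delta^{\rm op}(I)$ and
\begin{equation}\label{CGPcond}
F_{\sigma,\rho}\Sigma F_{\rho,\sigma}^*=\F(\cb(\rho,\sigma))=G_{\sigma,\rho}^*\Sigma G_{\rho,\sigma}.
\end{equation}
Then $A$ is compatible unitary coboundary, its antipode is of Kac type, and $\C\to\Rep^+(A)$ is a unitary ribbon equivalence preserving $w$. The forgetful functor of any such algebra satisfies these hypotheses.
\end{itemize}
\end{thm}

The hypotheses in (b) amount to one relation, which is linear over the real numbers.

\begin{prop}\label{compat}
The two hypotheses of Theorem \ref{TK}(b) hold if and only if
\begin{equation}\label{real}
\Sigma F_{\rho,\sigma}^*=G_{\sigma,\rho}\F(\cb(\rho,\sigma)).
\end{equation}
\end{prop}

\begin{proof}
The adjoint of \eqref{real} is equivalent to $G_{\sigma,\rho}^*\Sigma=\F(\cb(\rho,\sigma))F_{\rho,\sigma}$. These two relations and \eqref{w1} give \eqref{CGPcond}. By \eqref{cob1} they also give
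$$\Sigma F_{\rho,\sigma}^*G_{\rho,\sigma}^*\Sigma=G_{\sigma,\rho}F_{\sigma,\rho},$$
which says that $\Delta(I)^*=\Delta^{\rm op}(I)$. Conversely, multiply this last equation on the right by $\Sigma F_{\rho,\sigma}^*$ and use \eqref{w1} and \eqref{CGPcond}.
\end{proof}

\section{Growth of unitary braided categories and size functions}\label{growth}

The following estimate is a braided version of the computation with symmetrizers in \cite{DHR}. It is related to the amenability theorem of \cite{LR}. The braid identity in its proof also plays a role in \cite{EP}. We write $a\prec\rho$ if $a$ is a simple summand of $\rho$.

\begin{prop}\label{poly}
Let $X$ be a nonzero object of a unitary braided category, and put $\delta=\dim(X)^2$. Then
$$\sum_{a\prec X^{\otimes n}}\dim(a)^2\leq\prod_{k=1}^n\frac{\delta+k-1}{k}\leq(n+1)^{\lceil\delta\rceil},$$
where each isomorphism class is counted once.
\end{prop}

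\begin{proof}
Let $E_n$ be the endomorphism algebra of $X^{\otimes n}$, and let $\tau_n$ be the product of the standard traces on $E_n\otimes\overline{E_n}$. Let $s_i=\beta_i\otimes\overline{\beta_i}$, where $\beta_i$ braids the factors $i$ and $i+1$; in this proof bars denote complex conjugation. Let $p_n$ be the projection onto the common fixed space of $s_1,\dots,s_{n-1}$.

For $a\prec X^{\otimes n}$ put $H_a=(a,X^{\otimes n})$. The canonical vector of $H_a\otimes\overline{H_a}$ is fixed, and the projection onto it has trace $\dim(a)^2$. So the sum in the statement is at most $\tau_n(p_n)$.

Put $y_j=s_js_{j+1}\cdots s_n$ for $j\leq n$, and $y_{n+1}=1$, $y=\sum_jy_j$. Since $yp_{n+1}=(n+1)p_{n+1}$ and $p_{n+1}\leq p_n$,
$$(n+1)^2\tau_{n+1}(p_{n+1})\leq\tau_{n+1}(yp_ny^*)=\sum_{i,j}\tau_{n+1}(p_ny_i^{-1}y_jp_n).$$
A term with $i=j$ equals $\delta\tau_n(p_n)$. For $i<j$ the braid relations give
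$$y_i^{-1}y_j=(s_{j-1}\cdots s_{n-1})\,s_n^{-1}\,(s_{n-1}^{-1}\cdots s_i^{-1}),$$
and $p_n$ absorbs the two brackets. Hence a term with $i\neq j$ equals $\tau_{n+1}(p_ns_n^{\pm1})$. Its modulus is at most $\tau_n(p_n)$, because the partial trace of $s_n$ is unitary. Thus
$$\tau_{n+1}(p_{n+1})\leq\frac{\delta+n}{n+1}\,\tau_n(p_n),\qquad\tau_1(p_1)=\delta.$$
This proves the first inequality. The product is at most $\binom{n+\lceil\delta\rceil-1}{n}$, which gives the second.
\end{proof}

\begin{defn}
A \emph{size function} on a tensor category is a function $s:\Lambda\to[1,\infty)$ with $s(\bar a)=s(a)$ such that, for labels $a,b,c$:
\begin{itemize}
\item[(S1)] if $c\prec a\otimes b$, then $s(c)\leq s(a)+s(b)-\frac12\min(s(a),s(b))$;
\item[(S2)] $a\otimes b$ has at most $2^{\min(s(a),s(b))}$ simple summands, counted with multiplicity;
\item[(S3)] for each $t$, at most $2^t$ labels have size at most $t$.
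\end{itemize}
\end{defn}

\begin{prop}\label{size}
A unitary braided category with countable $\Lambda$ has a size function with $\dim(a)^2\leq2^{s(a)}$. If it is generated by $X$, one can arrange that $2^{s(a)}$ is bounded by a polynomial in $n$ for $a\prec X^{\otimes n}$.
\end{prop}

\begin{proof}
If $c\prec a\otimes b$ then $b\prec\bar a\otimes c$, so $\dim(c)\geq\dim(b)/\dim(a)$. Hence $a\otimes b$ has at most $\dim(a)^2$ summands, and likewise at most $\dim(b)^2$. It therefore suffices to obtain (S1) and
\begin{equation}\label{ball}
\sum_{s(a)\leq t}\dim(a)^2\leq2^t.
\end{equation}

Enumerate $\Lambda=\{a_1,a_2,\dots\}$. Put $X_k=\iota\oplus\bigoplus_{j\leq k}(a_j\oplus\bar a_j)$ and $m_k=\lceil\dim(X_k)^2\rceil$. Choose positive integers $L_1<L_2<\cdots$ such that $(x+1)^{m_k}\leq2^{\sqrt x}$ for $x\geq L_k$. Give $a_j$ and $\bar a_j$ the weight $L_j$. Let $\ell(a)$ be the least total weight of a tensor product of these objects which contains $a$, and put $s=\sqrt\ell$.

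The function $\ell$ is subadditive, and $\sqrt{p+q}\leq\sqrt q+\frac12\sqrt p$ for $p\leq q$. This gives (S1). Given $x\geq L_1$, let $k$ be maximal with $L_k\leq x$. Every label with $\ell(a)\leq x$ occurs in $X_k^{\otimes\lfloor x\rfloor}$, so Proposition \ref{poly} gives \eqref{ball}.

If $X$ generates, we may replace it by $\iota\oplus X\oplus\overline X$. Let $\ell(a)$ be the least $n$ with $a\prec X^{\otimes n}$, and put $s(a)=m\log_2(4\ell(a))$ with $m=\lceil\dim(X)^2\rceil$. Then $s\geq2m$, and $s(c)\leq\max(s(a),s(b))+m$ for $c\prec a\otimes b$. This gives (S1), and \eqref{ball} again follows from Proposition \ref{poly}.
\end{proof}

\section{The equations of a weak tensor functor}\label{equations}

We now write \eqref{w1}--\eqref{w3} and \eqref{real} in components.

\subsection{Vertices and shapes}

Given nonzero finite dimensional spaces $W_a$, $a\in\Lambda$, put $W_\iota=\CC$ and
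$$\F(\rho)=\bigoplus_{a\in\Lambda\cup\{\iota\}}(a,\rho)\otimes W_a.$$
If $\C$ is a $C^*$-category and the $W_a$ are Hilbert spaces, this is a $^*$-functor. To give natural maps $G$ and $F$ is to give operators
$$G(u):W_p\to W_q\otimes W_r,\qquad F(u'):W_q\otimes W_r\to W_p,$$
depending linearly on $u\in(p,q\otimes r)$ and $u'\in(q\otimes r,p)$, for simple $p,q,r$. They are prescribed if $q$ or $r$ is $\iota$. Otherwise, if $p=\iota$ we call $u$ a \emph{cup} and $u'$ a \emph{cap}. If $p,q,r$ are labels, we call $u$ a \emph{splitting vertex} and $u'$ a \emph{fusion vertex}.

Equation \eqref{w1} becomes
\begin{equation}\label{B}
F(u_2)G(u_1)=\F(u_2u_1),\qquad u_1\in(d,a\otimes b),\quad u_2\in(a\otimes b,d').
\end{equation}
Equation \eqref{w2} becomes
\begin{gather}
F(u_4)(1\otimes F(u_3))(G(u_2)\otimes1)G(u_1)=\F\big(u_4(1\otimes u_3)(u_2\otimes1)u_1\big),\label{T}\\
u_1\in(d,e\otimes c),\quad u_2\in(e,a\otimes b),\quad u_3\in(b\otimes c,f),\quad u_4\in(a\otimes f,d'),\notag
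\end{gather}
and \eqref{w3} becomes the mirror image of \eqref{T}. Here $d,d',e,f$ are arbitrary simple objects. We may assume that $a,b,c$ are labels, since \eqref{w2} and \eqref{w3} follow from \eqref{w1} when one argument is $\iota$. Each right hand side is zero if $d\neq d'$. Otherwise it is a scalar $\langle\bu\rangle$, where $\bu=(u_1,u_2,\dots)$.

We draw the left hand sides as planar diagrams, read upwards. An \emph{internal edge} is a strand joining two legs of vertices, possibly through cups or caps. In \eqref{T}, $e=\iota$ forces $d=c$, and we take $u_1=1$. Similarly $f=\iota$ forces $d'=a$, and we take $u_4=1$. The possibilities for \eqref{T} are thus the following.

\medskip
\begin{center}
\begin{tabular}{lcl}
objects equal to $\iota$ & vertices & diagram\\ \hline
none & 4 & \emph{tetrahedral} shape\\
$d$ only, or $d'$ only & 3 & triangle with one edge doubled\\
$d$ and $d'$ & 2 & \emph{theta} shape, without free legs\\
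$e$ only & 2 & \emph{bent} shape: a cup joins two left inputs\\
$f$ only & 2 & \emph{bent} shape: a cap joins two right outputs\\
$e$ and $d'$, or $f$ and $d$ & 1 & two legs of the vertex are joined\\
$e$ and $f$ & 0 & zigzag
\end{tabular}
\end{center}
\medskip

The mirror image of \eqref{T} gives the mirror list. Equation \eqref{B} gives the \emph{bigon} shape if $d,d'\neq\iota$, a vertex with two legs joined if exactly one of them is $\iota$, and a loop if both are.

We reserve the word \emph{shape} for the nine diagrams with two or four vertices. All the diagrams are connected. For those with one or three vertices the right hand side is zero.

\begin{defn}
A \emph{solution of weight} $t$ is a solution of these equations in which the right hand sides for the loop and for the two theta shapes are multiplied by $t$.
\end{defn}

Thus the solutions of weight $1$ are the weak tensor functors.

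For each label choose $r_a\in(\iota,a\otimes\bar a)$ and $r_a^\vee\in(\bar a\otimes a,\iota)$ satisfying the zigzag identities. These span the spaces of cups and caps, and we use only them. Put $\lambda_a=r_{\bar a}^\vee r_a$. After rescaling we may assume $\lambda_{\bar a}=\lambda_a$.

\subsection{The reality condition}

Let $\C$ be unitary braided. For an operator $T$ between tensor products of Hilbert spaces, let $T^\flat$ be $T^*$ with the order of the factors reversed in source and target. The operation $\flat$ is antilinear and reverses both composition and tensor product. In $\C$ put
$$u^\flat=u^*\cb(r,q)\ \text{ for }u\in(p,q\otimes r),\qquad u^\flat=\cb(q,r)u^*\ \text{ for }u\in(q\otimes r,p).$$
Then $u^{\flat\flat}=u$, and \eqref{real} reads
\begin{equation}\label{realcomp}
F(u)^\flat=G(u^\flat).
\end{equation}

We take $r_a^*r_a=\dim(a)$, so that $r_a^\vee=r_a^\flat$ by \eqref{cob1}. Then $|\lambda_a|=\dim(a)$ and $\lambda_{\bar a}=\overline{\lambda_a}$. The rescaling above can therefore be done by phases, and it makes $\lambda_a$ real.

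\begin{lemma}\label{flip}
Let $\bu=(u_1,\dots,u_k)$ occur in one of the equations, with $d=d'$. Then $\bu^\flat=(u_k^\flat,\dots,u_1^\flat)$ occurs in the same equation, and $\langle\bu^\flat\rangle=\overline{\langle\bu\rangle}$.
\end{lemma}

\begin{proof}
For \eqref{B} this is \eqref{cob1}. For \eqref{T}, naturality gives
\begin{align*}
u_1^\flat(1\otimes u_2^\flat)&=u_1^*(u_2^*\otimes1)\,\cb(c,a\otimes b)(1\otimes\cb(b,a)),\\
(u_3^\flat\otimes1)u_4^\flat&=(\cb(b,c)\otimes1)\cb(a,b\otimes c)\,(1\otimes u_3^*)u_4^*.
\end{align*}
In the product of these two lines the four coboundaries cancel, by \eqref{cob1} and \eqref{cob2}. The mirror equation is treated in the same way.
\end{proof}

\section{Solution of the polarized equations}\label{polar}

In this section $\C$ is any tensor category with a size function $s$. Put $n_a=2\lceil200\,s(a)\rceil$, and let $U_a=U_{\bar a}$ be the Hilbert space whose orthonormal basis is the set of binary words of length $n_a$. We assume that nondegenerate operators $\CC\to U_a\otimes U_{\bar a}$ and $U_{\bar a}\otimes U_a\to\CC$ have been assigned to $r_a$ and $r_a^\vee$. They will be specified in Sect.~\ref{assembly}. We also fix a weight $t$.

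\begin{defn}
Consider a shape with vertices in positions $1,\dots,k$. A \emph{polarized solution} for it is a finite family of $k$-tuples $(X_1^\alpha,\dots,X_k^\alpha)$ with the following properties. Each $X_i^\alpha$ assigns linearly, to every vertex of the kind in position $i$, an operator between the corresponding tensor products of the spaces $U_a$. If we put $X_i^\alpha(u_i)$ in position $i$ and sum over $\alpha$, we obtain the right hand side of the equation, with $U$ in place of $W$.
\end{defn}

Fix bases of all the spaces of vertices, and call their elements \emph{basic}. The \emph{width} $m(u)$ of a basic vertex is the least size of its three labels. If these labels are $p,q,r$, in any order, then (S1) and Frobenius reciprocity give
\begin{equation}\label{slack}
n_p+n_q-n_r\geq198\min(s(p),s(q))\geq198\,m(u).
\end{equation}

\begin{prop}\label{two}
Every shape with two vertices has a polarized solution.
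\end{prop}

\begin{proof}
Consider a bigon or a bent shape. Each of its two vertices determines the labels $p,q$ of the two internal edges, so we can treat each pair $(p,q)$ separately. Using the nondegenerate cup or cap, we regard $X_1(u_1)$ as a map $U_d\to U_p\otimes U_q$ and $X_2(u_2)$ as a map $U_p\otimes U_q\to U_{d'}$. The diagram is their composition. By (S2) and \eqref{slack}, the sum of $\dim U_d$ over all basic $u_1$ with the given $p,q$ is at most $\dim(U_p\otimes U_q)$. Choose the $X_1(u_1)$ injective with linearly independent ranges. Each $X_2(u_2)$ can then be prescribed freely on these ranges.

In a theta shape each vertex determines all three labels, and the diagram is a perfect pairing between $X_1(u_1)$ and $X_2(u_2)$. We choose the $X_1(u_1)$ linearly independent and solve for the $X_2(u_2)$.
\end{proof}

For the tetrahedral shapes we need a short description of each vertex. Its length must be controlled by the smallest label, although the other two may be arbitrarily large.

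\begin{lemma}\label{codes}
To each basic vertex $u$ one can assign a binary word $\kappa(u)$ of length at most $18\,m(u)$ such that:
\begin{itemize}
\item[(a)] $\kappa(u)$ determines which legs of $u$ have labels of size $m(u)$, and it determines those labels;
\item[(b)] a basic vertex of a given kind is determined by $\kappa(u)$ together with the labels on any two specified legs.
\end{itemize}
\end{lemma}

\begin{proof}
Number the labels in order of nondecreasing size. By (S3) the number of $a$ is at most $2^{s(a)}$.

Fix the kind of a vertex and the labels on two of its legs. At most $4^x$ such basic vertices have width at most $x$. Indeed, if one of the fixed labels has size at most $x$, there are at most $2^x$ of them by (S2). Otherwise the third label has size at most $x$. There are at most $2^x$ such labels, each occurring with multiplicity at most $2^x$. So if we number these vertices in order of nondecreasing width, $u$ receives a number at most $4^{m(u)}$.

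Now record six integers. For each leg record the number of its label if that label has size $m(u)$, and $0$ otherwise. For each pair of legs record the number of $u$ just defined. Write each integer with $\lfloor2m(u)\rfloor+1\leq3m(u)$ binary digits, and concatenate.
\end{proof}

The next proof passes the digits of a word along a flow in the diagram, a device familiar from tensor networks \cite{CFSSM}.

\begin{prop}\label{four}
The two tetrahedral shapes have polarized solutions.
\end{prop}

\begin{proof}
By symmetry it suffices to treat \eqref{T}. Its internal edges, with the positions that they join, are
$$e:12,\qquad c:13,\qquad b:23,\qquad a:24,\qquad f:34.$$
A \emph{labelling} is a quadruple $\bu$ of basic vertices as in \eqref{T}. It is \emph{closed} if $d=d'$, and we then regard $d$ as a sixth edge, joining $1$ and $4$.

\smallskip
\emph{Step 1: the leader.} For each closed labelling choose an edge of least size. Of the two positions not on that edge, choose one of greatest width, and call it the \emph{leader}. Its width is the greatest of all four, because the two ends of the chosen edge have the least possible width.

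Let $\bu$ be closed with leader $l$. We claim that any labelling $\bu'$, closed or not, with $u'_l=u_l$ and $\kappa(u_i')=\kappa(u_i)$ for $i\neq l$ is equal to $\bu$. At least one end $i$ of the chosen edge is joined to $l$ by an internal edge. The vertices $u_i$ and $u_i'$ have the same label on that internal edge. By Lemma \ref{codes}(a) they also have the same label on the leg of the chosen edge. Hence $u_i'=u_i$ by Lemma \ref{codes}(b). Some third position is joined by internal edges to both $l$ and $i$, and the last position is joined to at least two of the others. Two more applications of Lemma \ref{codes}(b) prove the claim.

We may therefore define $\tau_l(u,(\kappa_i)_{i\neq l})$ to be $\langle\bu\rangle$ if there is a closed labelling $\bu$ with leader $l$, $u_l=u$ and $\kappa(u_i)=\kappa_i$, and to be $0$ otherwise. By the claim, for every labelling,
\begin{equation}\label{tau}
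\tau_l\big(u_l,(\kappa(u_i))_{i\neq l}\big)=
\begin{cases}\langle\bu\rangle&\text{if $\bu$ is closed with leader $l$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\smallskip
\emph{Step 2: packets and routes.} A \emph{packet} for the label $p$ is a triple $(\kappa,\kappa',x)$ of binary words whose lengths satisfy
\begin{equation}\label{fit}
2|\kappa|+2|\kappa'|+|x|+3\leq n_p.
\end{equation}
We identify it with the basis word $1^{|\kappa|}0\kappa\,1^{|\kappa'|}0\kappa'\,0\cdots01x$ of $U_p$, padded to length $n_p$ by the last block of zeros. Distinct packets give distinct words. We call $\kappa,\kappa'$ the \emph{headers} and $x$ the \emph{content}.

Fix $l\in\{1,2,3,4\}$. For $i\neq l$, the \emph{route} of $i$ is the internal edge from $i$ to $l$, except that for $\{i,l\}=\{1,4\}$ it is the path through position $2$. An edge lies on at most two routes. On each edge we reserve one header for each route through it, and we require unreserved headers to be empty.

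\smallskip
\emph{Step 3: the operators.} The index $\alpha$ consists of $l$ and a sign. A matrix coefficient of $X_i^{l,\pm}(u)$ is declared zero unless the words on all its internal legs are packets and the following rules hold.

If $i\neq l$, the header reserved for $i$ on the first edge of its route is $\kappa(u)$. If a route passes through position $i$, its headers on the two edges there agree. The contents $x_a,x_b,x_c,x_e,x_f$, the input word $x\in U_d$ and the output word $y\in U_{d'}$ satisfy
\begin{center}
\begin{tabular}{ll}
position 1:& $x=x_ex_c$ and $|x_e|=(n_d+n_e-n_c)/2$;\\
position 2:& $x_e=x_ax_b$ for the sign $+$;\quad $x_a=x_ex_b$, $|x_b|>0$ for the sign $-$;\\
position 3:& $x_f=x_bx_c$ for the sign $+$;\quad $x_c=x_bx_f$ for the sign $-$;\\
position 4:& $y=x_ax_f$ and $|x_a|=(n_{d'}+n_a-n_f)/2$.
\end{tabular}
\end{center}
By \eqref{slack} the prescribed lengths are integers in $[0,n_d]$ and $[0,n_{d'}]$. When the rules hold, the coefficient is $1$ if $i\neq l$. If $i=l$, it is $\tau_l$ evaluated on $u$ and the three arriving headers. Each rule refers only to $u$ and to the words on its own legs, so the operators are well defined.

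\smallskip
\emph{Step 4: evaluation.} Fix a labelling and expand the diagram as a sum over packets on the five internal edges. In a nonzero term the headers on the route of $i$ all equal $\kappa(u_i)$. By \eqref{tau}, the diagram vanishes unless $\bu$ is closed with leader $l$. Assume that it is.

The rules for the contents imply $y=x$. Conversely, if $y=x$, positions $1$ and $4$ cut this word at two prescribed places. The rules can then be met for exactly one sign, with $x_b$ the segment between the two cuts. So there is exactly one candidate term, and its value is $\langle\bu\rangle$. It remains to check \eqref{fit} for that term.

If the headers on an edge come from vertices of width at most $m$, where $m\geq1$, then $2|\kappa|+2|\kappa'|+3\leq75\,m$. On $e$ and $c$ we can take $m=m(u_1)$. Indeed, if $l=1$ this is the greatest width, and if $l\neq1$ only the route of $1$ can use these edges. By \eqref{slack},
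$$n_e-|x_e|=n_c-|x_c|=\tfrac12(n_e+n_c-n_d)\geq99\,m(u_1).$$
The same argument applies to $a$ and $f$, with $u_4$ in place of $u_1$. Only the route of $2$ or of $3$ can use $b$. Since $|x_b|=\frac12|n_e-n_a+n_f-n_c|$,
$$n_b-|x_b|\geq\tfrac12(n_b-|n_e-n_a|)+\tfrac12(n_b-|n_f-n_c|)\geq99\,(m(u_2)+m(u_3)).$$
Thus \eqref{fit} holds on every edge. The sum over the eight values of $\alpha$ is $\langle\bu\rangle1$ if $d=d'$, and zero otherwise.
\end{proof}

\section{Construction of compatible unitary coboundary weak Hopf algebras}\label{assembly}

We now add up the polarized solutions. Each summand is tensored with an auxiliary operator, chosen so that only the intended combinations survive in any equation.

\subsection{Cups and caps}

For a finite set $Z$ and $\xi\in\CC^\times$, define on $\ell^2(Z\times\{\pm1\})$
$$\cup_\xi=\sum_{z,\nu}\xi^\nu\,(z,\nu)\otimes(z,-\nu),\qquad
\cap_\xi\big((z,\nu)\otimes(z',\nu')\big)=\xi^\nu\delta_{z,z'}\delta_{\nu,-\nu'}.$$
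Both zigzag identities hold, and $\cap_\xi\cup_\xi=|Z|(\xi^2+\xi^{-2})$. If $|\xi|=1$, then $\cap_\xi=\cup_\xi^\flat$.

\subsection{The auxiliary space}

A \emph{model} of a shape is a copy of its diagram in which each edge has a name and an arrow. The two free legs, if present, count as one edge. A leg of a vertex has sign $+1$ if its arrow points upwards and $-1$ otherwise.

For each shape, and each index $\alpha$ of its polarized solution, we take the following models. There are eight indices for a tetrahedral shape and one for any other.
\begin{itemize}
\item For a theta shape we take one model, with any arrows.
\item For a bigon or tetrahedral shape we take two, one for each sign $\sigma$ of the free legs.
\item For a bent shape we take four, one for each $\sigma$ and each sign $\nu$ of the left end of the cup or cap.
\end{itemize}
In the last two cases all remaining legs are positive. Different edges, in the same model or in different ones, have different names.

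Each vertex $\sx$ of a model has a \emph{reflection} $\sx^\flat$. It is obtained by exchanging inputs with outputs and left with right, keeping names and signs. Thus an arrow which leaves $\sx$ enters $\sx^\flat$, and conversely. The reflected vertices of a model form a \emph{reflected model}, whose diagram is again one of the nine shapes.

Free groups are residually finite. So we can regard the names as elements of a finite group $H$ in which no nonempty reduced word of length at most $6$ in the names and their inverses is trivial. Put $K=\ell^2(H\times\{\pm1\})$, with cup $\cup_\zeta$ and cap $\cap_\zeta$, where $\zeta=e^{i\pi/6}$. Its loop has value $|H|$. Let $P_\pm$ be the projections onto the two signs.

For $h\in H$, put the basis vector $(hp,\nu)$ on each leg of $\sx$ with name $p$ and sign $\nu$. This defines a matrix unit. Let $k_\sx$ be the sum of these matrix units over $h$. It is an operator $K\to K\otimes K$ or $K\otimes K\to K$, and $k_{\sx^\flat}=k_\sx^\flat$.

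\begin{lemma}\label{select}
Take a diagram of Sect.~\ref{equations} with at least one vertex. In each position put an operator $k_\sx$ of the right kind, where $\sx$ is a vertex of any model or reflected model. The result is zero unless the diagram is a shape, the chosen vertices are those of a single model or reflected model of that shape, and either
\begin{itemize}
\item[(i)] they are in their original positions, or
\item[(ii)] the shape is bent and the two vertices are interchanged.
\end{itemize}
For a model, the value in case (i) is a nonzero scalar for a theta shape, $P_\sigma$ for a bigon or tetrahedral shape, and $\zeta^\nu P_\sigma$ for a bent shape. In case (ii) it is $\zeta^{-\nu}P_+$.
\end{lemma}

\begin{proof}
A nonzero term in the expansion selects an element $h_i\in H$ in each position. If an internal edge has ends named $p$ at $i$ and $q$ at $j$, then $h_ip=h_jq$, and its arrow leaves one vertex and enters the other. The three names at a vertex are distinct. This excludes the diagrams with one vertex.

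In the other diagrams each internal edge lies on a cycle of length $k\in\{2,3\}$. Going round it gives
$$p_1q_1^{-1}\cdots p_kq_k^{-1}=1,\qquad q_i\neq p_{i+1}\quad(i\bmod k).$$
Delete the factors with $p_i=q_i$. As $k\leq3$, those that remain are cyclically consecutive, so after a cyclic permutation they form a reduced word. It must be empty. Hence the two ends of every internal edge have the same name.

A name occurs at two distinct vertices $\sx,\sy$ of one model and at their reflections. Because of the arrows, the ends of an internal edge are either two distinct vertices of the same model or reflected model, or a vertex and its reflection. We exclude the second possibility. It cannot occur on a triangle, since by the same dichotomy no vertex can be joined to both $\sx$ and $\sx^\flat$. This covers all edges of the diagrams with three or four vertices. In a bent shape the two vertices are of the same kind, whereas $\sx$ and $\sx^\flat$ are not. In a bigon or theta shape we would need the left and right outputs of the splitting vertex to be joined to the right and left inputs of the fusion vertex respectively, and they are not.

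So all the vertices come from one model or one reflected model, and adjacent ones are distinct. In a tetrahedral model two vertices share exactly one name. This excludes the diagrams with three vertices, which would need three distinct vertices, two of them sharing two names.

With four vertices the model is tetrahedral. The name shared by its two splitting vertices is the input of one and the left or right output of the other. This determines the shape and their positions. The positions of the fusion vertices are determined in the same way.

With two vertices the model has two vertices, since they share two names. The way in which the names pair off their legs determines the shape. It also determines the positions, unless the vertices are of the same kind, that is, unless the shape is bent.

In cases (i) and (ii) all the $h_i$ are equal, and the values follow from the definitions. In case (ii) the two ends of the cup or cap are exchanged, and the straight internal edge of the model becomes the pair of free legs.
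\end{proof}

\subsection{Existence of weak tensor functors}

\begin{thm}\label{exist}
Let $\C$ be a tensor category with a size function $s$, and let $t=\pm1$. There is a solution of weight $t$ with $W_a=K\otimes U_a$. If $\C$ is unitary braided and $\dim(a)\leq2^{s(a)}$, it can be chosen to satisfy \eqref{realcomp}.
\end{thm}

\begin{proof}
Read the last digit of a word as a sign, so that $U_a=\ell^2(Z_a\times\{\pm1\})$ with $|Z_a|=2^{n_a-1}$. Choose $\xi_a=\xi_{\bar a}\in\CC^\times$ with
$$|H|\,2^{n_a-1}(\xi_a^2+\xi_a^{-2})=t\lambda_a.$$
In the unitary case $t\lambda_a$ is real and $|\lambda_a|\leq2^{n_a}$, so we can take $|\xi_a|=1$. Put
$$G(r_a)=\cup_\zeta\otimes\cup_{\xi_a},\qquad F(r_a^\vee)=\cap_\zeta\otimes\cap_{\xi_a}.$$
The zigzag and loop equations hold. Take the polarized solutions of Propositions \ref{two} and \ref{four} for the cups $\cup_{\xi_a}$ and caps $\cap_{\xi_a}$.

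We attach a constant to each model. For a theta shape it is the inverse of the value in Lemma \ref{select}. For a bigon or tetrahedral shape it is $1$. For a bent shape it is $\gamma_\nu$, where
\begin{equation}\label{gamma}
\gamma_+\zeta+\gamma_-\zeta^{-1}=1,\qquad\gamma_+\zeta^{-1}+\gamma_-\zeta=0.
\end{equation}
This system is solvable because $\zeta^4\neq1$. If $\sx$ is in position $i$ of a model with index $\alpha$, let $Y_\sx=X_i^\alpha$, multiplied by the constant of the model when $i=1$. For a splitting vertex $u$ and a fusion vertex $u'$ of $\C$, define
\begin{equation}\label{def}
G(u)=\sum_{\sx\text{ splitting}}k_\sx\otimes Y_\sx(u),\qquad F(u')=\sum_{\sx\text{ fusion}}k_\sx\otimes Y_\sx(u'),
\end{equation}
the sums running over the vertices of all the models.

Substitute \eqref{def} into one of the equations. Each term of the expansion is the tensor product of a diagram on $K$ and a diagram on the spaces $U_a$. By Lemma \ref{select}, the diagrams with one or three vertices vanish, as required. For a shape, only the models of that shape contribute. Terms of type (ii) cancel in pairs by the second equation in \eqref{gamma}. For each $\alpha$, the $K$-parts of the terms of type (i), multiplied by their constants, add up to $1$ for a theta shape and to $P_++P_-=1$ otherwise. What remains is the sum over $\alpha$ which defines the polarized solution. Hence all the equations hold.

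In the unitary case, halve the constant of every model. Extend the sums \eqref{def} to the reflected models, by putting
$$Y_{\sx^\flat}(u)=Y_\sx(u^\flat)^\flat.$$
This is linear in $u$. Relation \eqref{realcomp} now holds on vertices by construction, and on cups and caps because $|\zeta|=|\xi_a|=1$.

By Lemma \ref{select}, no nonzero term mixes models with reflected models, and diagrams with one or three vertices still vanish. In the equation for $\bu$, the models contribute one half of the right hand side. The contribution of the reflected models is obtained by applying $\flat$ to the contribution of the models to the equation for $\bu^\flat$. By Lemma \ref{flip}, and since $t$ is real, it is the other half.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take the size function of Proposition \ref{size}. Theorem \ref{exist} with $t=1$ gives a weak tensor $^*$-functor satisfying \eqref{real}. Proposition \ref{compat} and Theorem \ref{TK} give $A$ and the equivalence.

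Suppose that $X$ generates $\C$. We have $\dim W_a=2|H|\,2^{n_a}$. By Propositions \ref{poly} and \ref{size}, the number of $a\prec X^{\otimes n}$ and the dimensions of the corresponding spaces $W_a$ are bounded by polynomials in $n$. So is the sum of the squares of these dimensions. \qed

\subsection{Proof of Theorem \ref{unique}}

(a) If $s$ is a size function, so is $Cs$ for every $C\geq1$. The least dimension of a nontrivial irreducible representation of the resulting algebra tends to infinity with $C$.

(b) By Theorem \ref{TK} and Proposition \ref{compat}, the forgetful functors of $A_1$ and $A_2$ give solutions $W^{(1)}$ and $W^{(2)}$ of weight $1$ satisfying \eqref{realcomp}. Theorem \ref{exist} gives such a solution $W^{(3)}$ of weight $-1$. For each label put
$$W_a=W_a^{(1)}\oplus W_a^{(2)}\oplus W_a^{(3)}.$$
Assign to each vertex, cup and cap the sum of the three given operators, extended by zero on mixed tensor products.

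All the diagrams of Sect.~\ref{equations} are connected. So a diagram with a free leg is evaluated separately on the three summands, and a diagram without free legs is the sum of three numbers. We obtain a solution of weight $1+1-1=1$ satisfying \eqref{realcomp}. Let $A$ be its algebra.

For $j=1,2$ the inclusions define a natural isometry $V_j:\F_j\to\F$, equal to $1$ on $\iota$, with
$$F(V_j\otimes V_j)=V_jF_j,\qquad(V_j\otimes V_j)^*G=G_jV_j^*.$$
Put $e_j=V_jV_j^*$. The stated identities follow from the formulas for $\Delta$ and $R$ in Theorem \ref{TK}(a). \qed

\section{The canonical weak Hopf algebra of a fusion category}\label{canonical}

We start from the functor of Hayashi \cite{Ha}, which is a separable Frobenius functor in the sense of Szlach\'anyi \cite{Sz}. Its value on the unit is not one dimensional. After tensoring with a suitable matrix algebra, that value can be cut down to a line.

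\subsection{Proof of Theorem \ref{fusion}}

Let $N$ be the number of simple objects of $\C$, including $\iota$, and put
$$E_0(\rho)=\bigoplus_{m,n}(m,\rho\otimes n).$$
For $x\in(m,\rho\otimes n)$ and $y\in(n',\sigma\otimes n'')$, let $\mu(x\otimes y)$ be $(1\otimes y)x$ if $n=n'$, and zero otherwise. By semisimplicity, $\mu$ maps the sum of the components with $n=n'$ isomorphically onto $E_0(\rho\otimes\sigma)$. Let $\delta$ be the inverse of this isomorphism. Define $\eta:\CC\to E_0(\iota)$ and $\epsilon:E_0(\iota)\to\CC$ by $\eta(1)=\sum_m1_m$ and $\epsilon(1_m)=1$. Associativity of composition gives
\begin{gather}
\mu\delta=1,\qquad(1\otimes\mu)(\delta\otimes1)=\delta\mu,\qquad(\mu\otimes1)(1\otimes\delta)=\delta\mu,\label{fr1}\\
\mu(\eta\otimes1)=\mu(1\otimes\eta)=1,\qquad(\epsilon\otimes1)\delta=(1\otimes\epsilon)\delta=1.\label{fr2}
\end{gather}
Here $\epsilon\eta=N$.

Let $q_1,q_2$ be the roots of $Nx^2-x+1$. Then $q_1+q_2=1/N$ and $q_1^{-1}+q_2^{-1}=1$. On $M_2(\CC)$ take the usual product and unit, and put
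$$\delta(e_{ij})=\sum_kq_k^{-1}e_{ik}\otimes e_{kj},\qquad\epsilon(e_{ii})=q_i,\qquad\epsilon(e_{12})=\epsilon(e_{21})=0.$$
Relations \eqref{fr1} and \eqref{fr2} hold again, now with $\epsilon\eta=1/N$. Hence they hold for the functor $E=E_0\otimes M_2(\CC)$ with the tensor product maps, and there $\epsilon\eta=1$.

Let $\pi$ be the natural idempotent of $E$ which equals $\eta\epsilon$ on $\iota$ and the identity on every label. Then
\begin{equation}\label{cut}
\mu(\pi\otimes1)\delta=1=\mu(1\otimes\pi)\delta.
\end{equation}
By naturality it is enough to check this when $\pi$ acts on a simple object. For a label it is the first relation in \eqref{fr1}, and for $\iota$ it follows from \eqref{fr2}.

Let $\F$ be the range of $\pi$, with $\F(\iota)$ identified with $\CC$ by $\eta$. Put $F=\pi\mu$ and $G=(\pi\otimes\pi)\delta$. By \eqref{fr2}, these are identities when one argument is $\iota$. For labels $a,b$ we have $F_{a,b}G_{a,b}=\pi\mu\delta=1$ on $\F(a\otimes b)$. For labels $a,b,c$, the left hand side of \eqref{w2} is the restriction to $\F(a\otimes b\otimes c)$ of
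$$\pi\mu(1\otimes\pi)(1\otimes\mu)(\delta\otimes1)(\pi\otimes1)\delta=\pi\,[\mu(1\otimes\pi)\delta]\,[\mu(\pi\otimes1)\delta]=\pi,$$
by \eqref{fr1} and \eqref{cut}. Equation \eqref{w3} follows in the same way.

So $\F$ is a weak tensor functor with the stated dimensions, and Theorem \ref{TK}(a) gives $A(\C)$. A tensor equivalence between fusion categories induces an isomorphism of their functors $E$ which respects $\mu,\delta,\eta,\epsilon$. It therefore induces an isomorphism of the weak Hopf algebras. \qed

\subsection{Proof of Corollary \ref{cft}}

The finite index sectors of a conformal net form a unitary braided category \cite{FRS,GL}. A countable family of them generates a subcategory with countably many simple objects, so (a) follows from Theorem \ref{main}.

By strongly rational we mean simple, self-contragredient, rational, $C_2$-cofinite and of CFT type. For such $V$ the category $\Rep(V)$ is modular \cite{Hu}, so (b) follows from Theorems \ref{fusion} and \ref{main}. Explicitly, a simple module $M\not\simeq V$ corresponds to the space
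$$M_2(\CC)\otimes\bigoplus_{P,Q}({\mathcal M}_{M,Q}^{P})^*,$$
where $P,Q$ run over the simple modules and ${\mathcal M}_{M,Q}^P$ is the space of intertwining operators of type $\binom{P}{M\ Q}$. \qed

\end{document}
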